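\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm, right=3.5cm, top=2cm, bottom=3cm]{geometry}

\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Mbar}{\overline{M_{0,n+2}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corol}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Cyclic vectors for Bethe subalgebras of $Y(\mathfrak{gl}_n)$ via power sums}
\author{Claude}
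\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilin, Mashanova-Golikova and Rybnikov proved that all Bethe subalgebras $B(X)\subset Y(\fgl_n)$, $X\in\Mbar$, have cyclic vectors in a tensor product of skew modules with generic evaluation parameters. Their proof rests on cyclicity theorems that come from the theory of opers. We give an elementary proof. Its main step is a degree count: on a symmetric power of $\bc[s,t]/(s^N,t^N)$, the highest terms of suitable Gaudin Hamiltonians are multiplications by power sums, while their lowest terms generate a shift of argument subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Yangian and Bethe subalgebras}
Each invertible diagonal $n\times n$ matrix $C$ defines a commutative subalgebra $B(C)$ of the Yangian $Y(\fgl_n)$, generated by the transfer matrices of the XXX chain with twist $C$. Matrices with distinct eigenvalues, taken up to a scalar, form the moduli space $M_{0,n+2}$. Ilin and Rybnikov \cite{IR} extended the family $B(C)$ to a family $B(X)$ over the Deligne--Mumford compactification $\Mbar$.

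\subsection{Cyclic vector}
Fix skew representations $V_{\lambda_i\setminus\mu_i}$, $i=1,\dots,k$, of $Y(\fgl_n)$. For $z\in\bc^k$ put
$$V(z)=V_{\lambda_1\setminus\mu_1}(z_1)\otimes\dots\otimes V_{\lambda_k\setminus\mu_k}(z_k).$$
The purpose of this paper is to give a simpler proof of the main theorem of \cite{IMR}.

\medskip
\noindent{\bf Theorem A.} \emph{For all $z$ in a Zariski open dense subset of $\bc^k$, every subalgebra $B(X)$, $X\in\Mbar$, has a cyclic vector in $V(z)$.}
\medskip

It is conjectured in \cite{IMR} that the condition $z_i-z_j\notin\bz$ for $i\ne j$ suffices. We do not address this conjecture. Results for special values of $z$ are known for $n=2$ \cite{MG} and for products of vector representations \cite{MTV4}.

The proof in \cite{IMR} uses the classification of limits of Bethe and shift of argument subalgebras \cite{IR,Sh} to reduce Theorem~A to a cyclicity theorem of Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}. That theorem depends on the one of Feigin, Frenkel and Rybnikov \cite{FFR}, whose proof uses the center at the critical level and the monodromy of opers with an irregular singularity.

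We use neither the classification nor any earlier cyclicity theorem. Apart from the definition of the family $B(X)$, we need only textbook facts on Yangians \cite{M} and the commutativity of the coefficients of Talalaev's determinant.

\subsection{Plan of the proof}
Let $\chi\in\fgl_N$ be any diagonal matrix, with centralizer $\fl$. The heart of the matter is that the shift of argument subalgebra $\mA_\chi\subset U(\fgl_N)$ has a cyclic vector in each multiplicity space $\Hom_\fl(V_\nu,V_\lambda)$. To prove this, we add a principal nilpotent to $\chi$ and let the corresponding Gaudin algebra act on
$$W=S^\ell\big(\bc[s,t]/(s^N,t^N)\big).$$
The highest terms of its generators multiply by the power sums $\sum_q s_q^at_q^r$. These generate the ring $W$, so $1\in W$ is a cyclic vector. The lowest terms generate $\mA_\chi$, and this exhibits each multiplicity space as a quotient of $W$.

Two direct limit computations then show that the image of $B(X)$ in a skew representation contains the images of a chain of such subalgebras. So $B(X)$ has a cyclic vector there. The passage from one skew representation to $V(z)$ is the argument of \cite{IMR}, which we include in full.

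\subsection{Sources of the method}
The statement on multiplicity spaces is the type A case of results of \cite{FFR,HKRW}. What is new is its proof from the cyclicity of $W$.

Several ingredients have appeared before. Adding a nilpotent to $\chi$ and passing to an extreme graded piece is the device by which \cite{R,HKRW} deduce their results from \cite{FFR}. Mukhin, Tarasov and Varchenko use a similar decomposition for $\fgl_2[t]$ with a nilpotent twist in \cite{MTV2}, where the module is analyzed through Schubert calculus. In \cite{MTV3} they relate Gaudin Hamiltonians to multisymmetric polynomials by way of the Cherednik algebra. Our limit computations recover one inclusion in the description of $B(X)$ given in \cite{IR}. The second of them is Talalaev's passage from the Yangian to the Gaudin model \cite{T}.

\subsection{The paper is organized as follows}
Section~\ref{s:yangian} fixes notation and lists the facts we quote on Yangians. Section~\ref{s:shift} treats shift of argument subalgebras, and Section~\ref{s:limits} treats limits of Bethe subalgebras. Theorem~A is proved in Section~\ref{s:cyclic}. Section~\ref{s:real}, which is not needed for Theorem~A, derives the consequences for simplicity of spectra.

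\section{Yangian and Bethe subalgebras}\label{s:yangian}

We write $[n]=\{1,\dots,n\}$. For a set of indices $P$, let $\fgl_P$ be the span of the $E_{ij}$ with $i,j\in P$, and for a diagonal matrix $\chi$ put $\chi_P=\prod_{i\in P}\chi_i$. The center of $U(\fl)$ is denoted by $Z(\fl)$, and $V_\lambda$ is the finite-dimensional irreducible module of highest weight $\lambda$. The row determinant is $\rdet (a_{ij})=\sum_\sigma\sgn(\sigma)\,a_{1\sigma(1)}a_{2\sigma(2)}\cdots$.

\subsection{Quantum minors}
The Yangian is generated by the coefficients of the entries $t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$ of a matrix $T(u)$, and its coproduct is $t_{ij}(u)\mapsto\sum_a t_{ia}(u)\otimes t_{aj}(u)$. Setting $\deg t_{ij}^{(r)}=r$ defines a filtration by finite-dimensional subspaces $Y_r$. We embed $U(\fgl_n)$ by $E_{ij}=t_{ij}^{(1)}$. The evaluation homomorphism is $\ev t_{ij}(u)=\delta_{ij}+E_{ij}u^{-1}$. For a module $M$, its twist by $T(u)\mapsto T(u-z)$ is denoted by $M(z)$.

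For $P=\{a_1<\dots<a_p\}$ put
$$t_P(u)=\rdet\big(t_{a_ia_j}(u-p+i)\big),\qquad \Delta_P(u)=u(u-1)\cdots(u-p+1)\ev t_P(u).$$
The polynomial $\Delta_P(u)$ is the Capelli determinant, and its coefficients generate $Z(\fgl_P)$ \cite[Section 7.1]{M}. The automorphism $\omega_n:T(u)\mapsto T(-u-n)^{-1}$ is an involution, and by \cite[Theorem 1.10.7]{M}
\begin{equation}\label{jacobi}
\omega_n\big(t_P(u)\big)=t_{[n]}(-u-1)^{-1}\,t_{[n]\setminus P}(-u-1).
\end{equation}

\subsection{Bethe subalgebras}
For an invertible diagonal matrix $C$, the subalgebra $B(C)$ is generated by the coefficients of
$$\tau_p(u,C)=\sum_{P\subset[n],\ |P|=p}C_P\,t_P(u),\qquad p=1,\dots,n.$$
It is commutative and commutes with the centralizer of $C$ in $\fgl_n$ \cite{NO}.

For each $r$, the map $C\mapsto B(C)\cap Y_r$ on $M_{0,n+2}$ extends to a regular map $X\mapsto B_r(X)$ from $\Mbar$ to a Grassmannian of $Y_r$ \cite[Theorem 5.1]{IR}. By definition, $B(X)=\bigcup_rB_r(X)$. It is a commutative subalgebra.

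The shifts of $u$ and the automorphisms $T(u)\mapsto f(u)T(u)$, with $f\in1+u^{-1}\bc[[u^{-1}]]$, preserve all $Y_r$ and all $B(C)$. Hence they preserve all $B(X)$.

\subsection{Skew representations}\label{ss:skew}
Let $N=n+m$ and $K=[N]\setminus[n]$, and let $\iota:Y(\fgl_n)\to Y(\fgl_N)$ be the standard embedding. The homomorphism of the centralizer construction is
$$\eta=\ev\circ\,\omega_N\circ\iota\circ\omega_n:\ Y(\fgl_n)\to U(\fgl_N)^{\fgl_K}.$$
It is the identity on $U(\fgl_n)$. Applying \eqref{jacobi} twice gives
\begin{equation}\label{eta}
\Delta_{K\cup P}(u)=(u-m)\cdots(u-m-p+1)\,\Delta_K(u)\,\eta\big(t_P(u)\big),\qquad p=|P|.
\end{equation}
The skew representation $V_{\lambda\setminus\mu}$ is the space $\Hom_{\fgl_K}(V_\mu,V_\lambda)$, with the Yangian acting through $\eta$. Adding one constant to all entries of $\lambda$ and $\mu$ changes it by a shift of $u$ and a factor $f(u)$. We therefore assume that $\lambda$ and $\mu$ are partitions.

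\begin{proposition}[{\cite{NT}, \cite[Section 8.5]{M}}]\label{p:skew}
The module $V_{\lambda\setminus\mu}$ is nonzero if and only if $\mu\subset\lambda$ and every column of $\lambda\setminus\mu$ has at most $n$ cells. In that case it is irreducible, and its dimension is the number of semistandard tableaux of shape $\lambda\setminus\mu$ with entries in $[n]$. Its $j$-th Drinfeld polynomial is $\prod_\alpha(u+c(\alpha))$, where $\alpha$ runs over the top cells of the columns of height $j$ and $c(\alpha)$ is the content of $\alpha$.
\end{proposition}

\begin{remark}
The homomorphism $\eta\circ\omega_n$ is also used to define skew representations, as in \cite[Section 2]{IMR}. Theorem~A is the same for both conventions. Indeed, $\omega_n$ preserves the filtration and sends $B(C)$ to $B(C^{-1})$ by \eqref{jacobi}, so it permutes the $B(X)$. Twisting by it reverses the order of tensor factors and the signs of the $z_i$.
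\end{remark}

\section{Shift of argument subalgebras}\label{s:shift}

\subsection{Generators}
For any $N\times N$ matrix $\chi$, consider the differential operator
$$D_\chi=\rdet\Big(\delta_{ij}\partial_u+\chi_{ij}+\sum_{r\ge0}E_{ij}t^r\,u^{-r-1}\Big).$$
We always write powers of $\partial_u$ on the right, so that the coefficient of each $u^{-r}\partial_u^j$ is an element of $U(\fgl_N[t])$.

\begin{theorem}[\cite{T,CT,MTV1}]\label{t:talalaev}
For every matrix $\chi$, the coefficients of $D_\chi$ commute with one another.
\end{theorem}

This is often stated after applying the automorphism $E_{ij}t^r\mapsto-E_{ji}t^r$.

From now on $\chi$ is diagonal. The \emph{shift of argument subalgebra} $\mA_\chi\subset U(\fgl_N)$ is generated by the coefficients of the operator obtained from $D_\chi$ by setting $t=0$:
$$D^0_\chi=\rdet\big(\delta_{ij}(\partial_u+\chi_i)+E_{ij}u^{-1}\big)=\sum_{P\subset[N]}\chi_{[N]\setminus P}\,u^{-|P|}\Delta_P(u\partial_u).$$
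To get the second expression, expand in the $\chi_i$ and move all factors $u^{-1}$ to the left, using $(u\partial_u)u^{-1}=u^{-1}(u\partial_u-1)$. Thus $\mA_\chi$ is also generated by the coefficients of the polynomials
$$Q_p(u,\chi)=\sum_{|P|=p}\chi_{[N]\setminus P}\,\Delta_P(u).$$

\begin{lemma}\label{l:center}
Let $\fl$ be the centralizer of $\chi$ in $\fgl_N$. Then $\mA_{a\chi+b}=\mA_\chi$ for all scalars $a\neq0$ and $b$. The algebra $\mA_\chi$ commutes with $\fl$ and contains $Z(\fgl_N)$ and $Z(\fl)$.
\end{lemma}

\begin{proof}
Scaling $\chi$ rescales each $Q_p$. Adding $b$ to $\chi$ replaces $\partial_u$ by $\partial_u+b$ in $D^0_\chi$, which does not change the span of the coefficients (compare \cite[Section 3]{FRU}).

We may therefore make $\chi$ invertible. Then $\mA_\chi=\ev B(\chi^{-1})$, so it commutes with $\fl$. We may also make any one eigenvalue of $\chi$ zero. If $I=\{i:\chi_i=0\}$, then $Q_{|I|}=\chi_{[N]\setminus I}\Delta_I$, so $Z(\fgl_I)\subset\mA_\chi$. Finally, $Q_N=\Delta_{[N]}$.
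\end{proof}

The rest of this section proves the following theorem.

\begin{theorem}\label{t:mult}
Let $\chi$ be any diagonal matrix, with centralizer $\fl$. Then $\mA_\chi$ has a cyclic vector in every multiplicity space $M_{\lambda\nu}=\Hom_\fl(V_\nu,V_\lambda)$.
\end{theorem}

\subsection{Power sums}
Let $R=\bc[s,t]/(s^N,t^N)$. We identify $R$ with the $\fgl_N[t]$-module $\bc^N\otimes\bc[t]/(t^N)$ by sending $s^{i-1}$ to the $i$-th basis vector of $\bc^N$. For $\ell\ge0$ put
$$W=(R^{\otimes\ell})^{S_\ell}.$$
This is both a $\fgl_N[t]$-module and a commutative ring. It is graded by the total degree in $s$ and $t$, and $E_{ij}t^r$ acts with degree $i-j+r$. We use the same degrees to grade $U(\fgl_N[t])$.

For $x\in R$, let $x_q\in R^{\otimes\ell}$ be the copy of $x$ in the $q$-th factor. The element $\sum_iE_{i+a,i}t^r$ acts on $W$ as multiplication by the power sum
$$p_{ar}=\sum_{q=1}^\ell s_q^at_q^r.$$
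The $p_{ar}$ generate the ring $W$. To see this classical fact, note that $W$ is spanned by the products $x_1\cdots x_\ell$ with $x\in R$. By Newton's identities, such a product is a polynomial in the sums $\sum_q(x^j)_q$, and these are linear combinations of the $p_{ar}$.

Let $F$ be the matrix with ones in the positions $(i,i+1)$ and zeros elsewhere. For $0\le a<N$ and $r\ge0$, let $g_{ar}$ be the coefficient of $u^{-r-1}\partial_u^{N-1-a}$ in $D_{\chi+F}$. The $g_{ar}$ generate a commutative algebra $G$, by Theorem~\ref{t:talalaev}.

\begin{lemma}\label{l:degree}
The homogeneous components of $g_{ar}$ have degrees between $0$ and $a+r$. The component of degree $0$ is the corresponding coefficient of $D^0_\chi$. The component of degree $a+r$ is $(-1)^a\sum_iE_{i+a,i}t^r$.
\end{lemma}

\begin{proof}
Expand $D_{\chi+F}$ and consider a term that contributes to $g_{ar}$. Suppose that it uses $q$ generators $E_{ij}t^{r'}$, whose exponents of $t$ add up to $h$, together with $e$ entries of $F$ and $b$ entries of $\chi$. Suppose also that $c$ of its factors $\partial_u$ are spent on differentiating powers of $u$. Then $q\ge1$. Counting the rows and the powers of $u$ gives
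$$q+e+b+c=a+1,\qquad h+q+c=r+1.$$
For a permutation $\sigma$ we have $\sum_i(i-\sigma(i))=0$, and each entry of $F$ contributes $-1$ to this sum. So the degree of the term is
$$h+e=a+r-2(q-1)-2c-b.$$
The left side is at least $0$, and it vanishes exactly for the terms of $D^0_\chi$. The right side is at most $a+r$, with equality exactly when $q=1$ and $b=c=0$. In that case $e=a$, so $\sigma$ is a cycle $(i,i+1,\dots,i+a)$ and the term is $(-1)^aE_{i+a,i}t^r$.
\end{proof}

\begin{corol}\label{c:W}
The vector $1\in W$ is cyclic for $G$.
\end{corol}

\begin{proof}
By Lemma~\ref{l:degree}, a monomial in the $g_{ar}$ sends $1$ to the same monomial in the $p_{ar}$, up to a sign and terms of lower degree. The claim follows by induction on the degree.
\end{proof}

\subsection{Proof of Theorem \ref{t:mult}}
The automorphism $E_{ij}\mapsto E_{ij}+c\,\delta_{ij}$ replaces $Q_p(u,\chi)$ by $Q_p(u+c,\chi)$, so it preserves $\mA_\chi$. We may thus assume that $\lambda$ is a partition, and also that $M_{\lambda\nu}\ne0$. Take $\ell=|\lambda|$. By the Cauchy formula, the $\fgl_N$-module $W\simeq S^\ell(\bc^N\otimes\bc^N)$ contains $V_\lambda$.

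Decompose $W$ first under $\fgl_N$ and then under $\fl$. The degree in $t$ commutes with $\fgl_N$, and the degree in $s$ is given by an element of $\fl$. So each graded component has the form
$$W_d=\bigoplus_{\lambda',\nu'}M_{\lambda'\nu'}\otimes L_{\lambda'\nu'}^d,$$
where $\mA_\chi$ acts only on the first factors. Choose the least $d$ with $L^d_{\lambda\nu}\neq0$, and put $S=M_{\lambda\nu}\otimes L_{\lambda\nu}^d$.

By Lemma~\ref{l:degree}, $G$ preserves the subspaces $W_{\ge j}=\bigoplus_{i\ge j}W_i$. On the quotients $W_{\ge j}/W_{\ge j+1}=W_j$, the $g_{ar}$ act by their components of degree $0$, which generate $\mA_\chi$. In particular, $S$ is a $G$-submodule of $\overline W=W/W_{\ge d+1}$.

By Lemma~\ref{l:center}, a joint eigenvalue of $\mA_\chi$ on $M_{\lambda'\nu'}$ determines the central characters of $V_{\lambda'}$ and $V_{\nu'}$, and hence $\lambda'$ and $\nu'$. Since $d$ is minimal, $G$ has no joint eigenvalue in common on $S$ and on $\overline W/S$. As $G$ is commutative, $S$ is a direct summand of $\overline W$. We obtain surjections of $G$-modules
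$$W\to\overline W\to S\to M_{\lambda\nu},$$
where $G$ acts on $M_{\lambda\nu}$ through $\mA_\chi$. By Corollary~\ref{c:W}, the image of $1$ is a cyclic vector. \qed

\section{Limits of Bethe subalgebras}\label{s:limits}

\subsection{A chain of Levi subalgebras}
Fix $X\in\Mbar$ and keep the notation of Section~\ref{ss:skew}. Choose a holomorphic arc that passes through $X$ at $\ep=0$ and lies in $M_{0,n+2}$ for small $\ep\ne0$. It is given by a matrix $C(\ep)=\diag(c_1,\dots,c_n)$, whose entries are distinct nonzero Laurent series in $\ep$. By the definition of $B(X)$, any limit as $\ep\to0$ of elements of $B(C(\ep))\cap Y_r$, with $r$ fixed, belongs to $B(X)$.

Put $\chi_i=c_i^{-1}$ for $i\in[n]$ and $\chi_i=0$ for $i\in K$. For $d\in\bz$, the relation $\chi_i-\chi_j=O(\ep^d)$ divides $[N]$ into classes, which we call \emph{$d$-blocks}. Let $\fl_d=\bigoplus_I\fgl_I$, the sum being over all $d$-blocks. Then
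$$\fl_d=\fgl_N\ \text{ for } d\ll0,\qquad \fl_d=\fgl_K\oplus\fgl_1^{\oplus n}\ \text{ for } d\gg0.$$
For a $d$-block $I$, let $y(I,d)\in\fgl_I$ be the diagonal matrix formed by the coefficients of $\ep^d$ in the $\chi_i$, $i\in I$. Its centralizer in $\fgl_I$ is $\fgl_I\cap\fl_{d+1}$. Define
$$\mA^{(d)}=\bigotimes_I\mA_{y(I,d)}\subset U(\fl_d)^{\fl_{d+1}}.$$

\subsection{Two types of limits}

\begin{proposition}\label{p:limit}
Every $\mA^{(d)}$ is contained in $Z(\fgl_K)\cdot\eta(B(X))$.
\end{proposition}

\begin{proof}
Fix a $d$-block $I$ and write $y=y(I,d)$. We show that $\mA_y\subset Z(\fgl_K)\cdot\eta(B(X))$.

\emph{First type: $\chi_i=O(\ep^d)$ for $i\in I$.} Then $K\subset I$, and $y$ vanishes on $K$. Put $x_i=\ep^{-d}\chi_i$. As $\ep\to0$, we have $x_i\to y_i$ for $i\in I$ and $x_j\to\infty$ for $j\notin I$. The series $\tau_p(u,C(\ep))$ is proportional to the left side of
$$\sum_{P\subset[n],\ |P|=p}\frac{x_{[n]\setminus P}}{x_{[n]\setminus I}}\;t_P(u)\ \longrightarrow\sum_{P\subset I\setminus K,\ |P|=p}y_{I\setminus(K\cup P)}\;t_P(u).$$
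So the coefficients of the right side lie in $B(X)$. By \eqref{eta}, applying $\eta$ to the right side and multiplying by $(u-m)\cdots(u-m-p+1)\Delta_K(u)$ gives $Q_{m+p}(u,y)$. This also holds for $p=0$, and $Q_j(u,y)=0$ for $j<m$. These polynomials account for all the generators of $\mA_y$.

\emph{Second type: all other blocks.} Now $I\subset[n]$, and the series $\chi_i$, $i\in I$, have a common part $\gamma\ne0$ in degrees below $d$. Put $\hbar=\ep^d/\gamma$, and for $i\in[n]$ write $\chi_i/\gamma=1+\hbar x_i$. Then $\hbar\to0$, while $x_i\to y_i$ for $i\in I$ and $x_j\to\infty$ for $j\notin I$. Consider the determinant of size $n$
$$\rdet\Big(t_{ij}(u/\hbar)\,e^{\hbar\partial_u}-\delta_{ij}\frac{\chi_i}{\gamma}\Big)=\sum_{P\subset[n]}(-\gamma)^{|P|-n}\,\chi_{[n]\setminus P}\;t_P\big(u/\hbar+|P|-1\big)\,e^{|P|\hbar\partial_u}.$$
We regard it as a formal series in $u^{-1}$ and $\partial_u$. Each coefficient of a product of such series involves only finitely many coefficients of the factors, so limits can be taken coefficientwise.

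The right side shows that the coefficient of $u^{-r}\partial_u^j$ lies in $B(C(\ep))\cap Y_r$. On the left side, the entries of the matrix are
$$\hbar\big(\delta_{ij}(\partial_u-x_i)+E_{ij}u^{-1}+O(\hbar)\big).$$
Divide each row $i\in I$ by $\hbar$, and each row $j\notin I$ by $-\hbar x_j$. The rows outside $I$ then tend to the corresponding rows of the identity matrix. So the determinant tends to the operator $D^0_{-y}$ for $\fgl_I$. Hence $B(X)$ contains $\mA_{-y}=\mA_y\subset U(\fgl_n)$, on which $\eta$ is the identity.
\end{proof}

\section{Cyclic vector}\label{s:cyclic}

\subsection{One skew representation}

\begin{theorem}\label{t:one}
Every $B(X)$, $X\in\Mbar$, has a cyclic vector in every skew representation.
\end{theorem}

\begin{proof}
Choose $d_0<d_1$ with $\fl_{d_0}=\fgl_N$ and $\fl_{d_1}=\fgl_K\oplus\fgl_1^{\oplus n}$. Restricting $V_\lambda$ along the chain of the $\fl_d$ gives
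$$V_{\lambda\setminus\mu}=\bigoplus_{(\nu_d)}\ \bigotimes_{d=d_0}^{d_1-1}\Hom_{\fl_{d+1}}(V_{\nu_{d+1}},V_{\nu_d}).$$
The sum is over sequences of highest weights such that $\nu_{d_0}=\lambda$ and the $\fgl_K$-part of $\nu_{d_1}$ is $\mu$.

Since $Z(\fgl_K)$ acts by scalars, Proposition~\ref{p:limit} shows that the image of $B(X)$ contains the images of all the $\mA^{(d)}$. By Lemma~\ref{l:center}, it therefore contains the images of all the $Z(\fl_d)$, and hence the projections onto the summands. In each summand, $\mA^{(d)}$ acts only on the $d$-th factor. It has a cyclic vector there, by Theorem~\ref{t:mult} applied to each $d$-block. The tensor product of these vectors generates the summand, and the sum of these tensor products generates $V_{\lambda\setminus\mu}$.
\end{proof}

\subsection{Tensor products}
The remaining two steps follow \cite[Section 5]{IMR}.

\begin{lemma}\label{l:union}
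There is $z^0\in\bz^k$ such that $V(z^0)$ is a skew representation, up to a twist by $T(u)\mapsto f(u)T(u)$.
\end{lemma}

\begin{proof}
Enclose each $\lambda_i$ in a rectangle, and place the rectangles corner to corner from northeast to southwest. The translated diagrams $\lambda_i\setminus\mu_i$ have no rows or columns in common, and together they form a skew diagram $\lambda\setminus\mu$. Take $m$ to be the total height of the rectangles. Let $-z_i^0$ be the amount by which the translation increases the contents of the $i$-th diagram.

By Proposition~\ref{p:skew}, $\dim V_{\lambda\setminus\mu}=\dim V(z^0)$, and the Drinfeld polynomials of $V_{\lambda\setminus\mu}$ are the products of those of the $V_{\lambda_i\setminus\mu_i}(z^0_i)$. The tensor product of the highest vectors generates a submodule of $V(z^0)$ whose irreducible quotient has these same polynomials. That quotient is thus a twist of $V_{\lambda\setminus\mu}$ by some $f(u)$ \cite[Chapter 3]{M}. By the equality of dimensions, it is all of $V(z^0)$.
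\end{proof}

\begin{proof}[Proof of Theorem A]
The pairs $(X,z)$ such that $B(X)$ has a cyclic vector in $V(z)$ form a Zariski open subset of $\Mbar\times\bc^k$. Indeed, suppose that $b_1v,\dots,b_Dv$ is a basis of $V(z)$, with all $b_j\in B_r(X)$. Extend the $b_j$ to local sections of the vector bundle $B_r$. Elements of $Y_r$ act by operators that are polynomial in $z$. So $\det(b_1v,\dots,b_Dv)$ is a regular function near $(X,z)$ that does not vanish at this point.

Since $\Mbar$ is complete, the complement of this open subset projects onto a closed subset of $\bc^k$. By Lemma~\ref{l:union} and Theorem~\ref{t:one}, that closed subset does not contain $z^0$. Its complement is the required open dense subset.
\end{proof}

\section{Real forms and simplicity of spectra}\label{s:real}

For completeness we deduce the statements on simple spectrum, by the unitarity arguments of \cite{KR,IMR}. Let $\Mbar^{\,comp}$ and $\Mbar^{\,split}$ be the closures of the sets of unitary and of real matrices $C$ in $M_{0,n+2}$, respectively.

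Suppose that, for some Hermitian scalar product on a module, the image of $B(C)$ is closed under adjoints for all $C$ in one of these two sets. By continuity, $B(X)$ acts by normal operators for all $X$ in its closure. It is then diagonalizable, so a cyclic vector forces its spectrum to be simple.

\subsection{Compact real form}

\begin{corol}[{\cite[Theorem B]{IMR}}]
Let the $i$-th factor of $V(z)$ be the evaluation module whose diagram has $r_i$ rows of length $l_i$, and let $z_i=\frac{l_i-r_i}{2}+\sqrt{-1}\,x_i$. For all $x$ in a nonempty Zariski open subset of $\br^k$, every $B(X)$ with $X\in\Mbar^{\,comp}$ has simple spectrum on $V(z)$.
\end{corol}

\begin{proof}
These points $z$ are Zariski dense in $\bc^k$, so Theorem~A applies for generic $x$. Let $L(u)=\sum_{a,b}t_{ab}(u)\otimes e_{ba}$ be the transpose of $T(u)$. On the $i$-th factor,
$$(u-z_i)L(u)=u-\sqrt{-1}\,x_i+\Omega,\qquad \Omega=\sum_{a,b}E_{ab}\otimes e_{ba}-\tfrac{l_i-r_i}{2}.$$
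The operator $\Omega$ is Hermitian. By the Pieri rule its eigenvalues are $\pm\frac{l_i+r_i}2$, so $\Omega^2$ is a scalar. Hence $L(u)^*L(-u)$ is a scalar series, where the adjoint is applied to the coefficients. The same holds on $V(z)$, since there $L(u)$ is the product of the operators for the factors.

Thus the matrix $(t_{ab}(u)^*)$ equals $f(u)L(-u)^{-1}$ for a scalar series $f$. So the adjoint is induced by a composition of complex conjugation, a twist by $f$, the antipode $T(u)\mapsto T(u)^{-1}$ and the automorphism $T(u)\mapsto L(-u)$. The last map preserves $B(C)$, and the antipode sends $B(C)$ to $B(C^{-1})$ by \eqref{jacobi}. The composition therefore sends $B(C)$ to $B(\overline C^{\,-1})$, which is $B(C)$ for unitary $C$.
\end{proof}

\subsection{Split real form}

\begin{corol}\label{c:split}
For all $z$ in a neighborhood of $z^0$ in $\br^k$, every $B(X)$ with $X\in\Mbar^{\,split}$ has simple spectrum on $V(z)$.
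\end{corol}

\begin{proof}
By Lemma~\ref{l:union} and \eqref{eta}, the image of $B(C)$ on $V(z^0)$ is generated by the coefficients of the $Q_p(u,\diag(C^{-1},0))$. For real $C$ these are Hermitian, because the coefficients of $\Delta_P$ act by real scalars on the mutually orthogonal $\fgl_P$-isotypic components of $V_\lambda$. With Theorem~\ref{t:one}, this proves the claim at $z^0$. Simplicity of the spectrum is an open condition, and $\Mbar^{\,split}$ is compact.
\end{proof}

\begin{remark}
Theorem C in the arXiv version of \cite{IMR} asserts this for a Zariski open subset of $\br^k$, but Corollary~\ref{c:split} cannot be strengthened in that way. On the subspace of weight $(1,1)$ in $\bc^2(z_1)\otimes\bc^2(z_2)$, the operator $(u-z_1)(u-z_2)\tau_1(u,C)$ is a scalar plus
$$\begin{pmatrix}(c_1-c_2)(z_1-z_2)&c_1\\ c_2&0\end{pmatrix}.$$
Its discriminant is $(c_1-c_2)^2(z_1-z_2)^2+4c_1c_2$. For any real $z_1,z_2$ with $0<|z_1-z_2|\le1$, it vanishes at some real $c_1<0<c_2$, and the matrix is then not diagonalizable.
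\end{remark}

\end{document}
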